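\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\Quat{{\mathbb H}}
\def\Hyp{{\mathbf H}}
\def\FF{{\mathcal F}}
\def\GG{{\mathcal G}}
\def\Alg{{\mathcal A}}
\def\OO{{\mathcal O}}
\def\SL{\operatorname{SL}}
\def\SO{\operatorname{SO}}
\def\GV{\operatorname{GV}}
\def\modd{\operatorname{mod}}
\def\vol{\operatorname{vol}}
\def\id{\operatorname{id}}
\def\eps{\epsilon}
\def\tB{\tilde{B}}

\begin{document}

\title[Holonomy and the Godbillon--Vey Class]
{Holonomy and the Godbillon--Vey Class in Higher Codimension}
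\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Duminy, a codimension--one foliation with non-zero
Godbillon--Vey class has a resilient leaf. We show that this theorem
fails in every codimension $q\geq 4$, even for the symplectic
foliations of closed regular Poisson manifolds. We also show that
the holonomy of the leaves does not determine the Godbillon--Vey
class. Namely, the class can vary continuously along a family of Poisson
structures in which the leaves, their non-linear holonomy, and hence
the integrals of the modular class over loops remain unchanged.

The last section treats the opposite situation. For minimal foliations
with a contracting loop and non-zero Godbillon--Vey class, a topological
conjugacy preserving these integrals is transversally smooth.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
The modular class of a Poisson manifold, \cite{we:modular}, can be
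tested in two ways. One is to integrate it over loops. By a theorem of
Ginzburg and Golubev, \cite{GG}, the result is the logarithm of the
determinant of the linear holonomy. The other, available when the
Poisson structure is regular, is to build from it the Godbillon--Vey
class of the symplectic foliation, \cite{GV}, which lies in ordinary
cohomology. The first test can miss a non-zero modular class, as it
does for the Reeb foliation, \cite{GG}. It is natural to ask whether
holonomy accounts at least for the part of the modular class that is
seen by the second.

In codimension one, the basic answer is Duminy's theorem, \cite{Du}
(see also \cite{CC} and \cite[Chapter 7]{book}), which solved a problem
of Moussu--Pelletier and Sullivan. It says that a foliation of a closed
manifold with non-zero Godbillon--Vey class has a resilient leaf,
i.~e., a leaf which is captured by its own holonomy. Hurder and Langevin,
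\cite{HL}, proved that the capturing holonomy can be taken hyperbolic.
Duminy's method was carried over to higher codimension by Heitsch,
Hurder, and Katok, \cite{HH,Hu,HK}. For instance, the Godbillon--Vey class
vanishes when almost all leaves have subexponential growth, \cite{Hu}.
The conclusions of these papers concern growth and amenability and do
not produce a resilient leaf.

The main result of this paper is that such a leaf need not exist. In
every codimension $q\geq 4$ we construct a closed regular Poisson
manifold with non-zero Godbillon--Vey class and without resilient leaves
(Theorem \ref{thm:duminy}). Here resilience is understood in a weak
sense: the holonomy is not required to contract a whole transversal.

The same construction shows that the Godbillon--Vey class cannot be
recovered from the holonomy of the leaves at all. For $q\geq 5$, there
are two Poisson manifolds with identical holonomy, exactly one of which
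has zero Godbillon--Vey class. For $q\geq 10$, there is a smooth family
with constant holonomy along which the class varies
(Theorem \ref{thm:same}). These results are stated in Section
\ref{sec:gv} and proved in Section \ref{sec:proof}.

In Section \ref{sec:rigid} we show that one contracting loop
changes the picture for minimal foliations. In its presence, and when the
Godbillon--Vey class is non-zero, the integrals of the modular class
determine the transversal smooth structure within a topological
conjugacy class (Theorem \ref{thm:rigid}).

Two questions are not settled here. We do not know whether
Duminy's theorem holds in codimensions two and three. Nor do we know
whether a foliation with non-zero Godbillon--Vey class can have trivial
linear holonomy along \emph{every} loop; our examples do not have this
property (Remark \ref{rmk:linear}).

\section{Holonomy and the Godbillon--Vey Class}
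\label{sec:gv}

\subsection{The Godbillon--Vey class of a regular Poisson manifold}
Throughout the paper, foliations are of class $C^\infty$ and
transversally oriented. A foliation $\FF$ of codimension $q$ on a
manifold $P$ is then defined by a transversal volume form $\nu$ of
degree $q$, and
\begin{equation}
\label{eq:eta}
d\nu=\eta\wedge\nu
\end{equation}
for some one-form $\eta$. The form $\eta\wedge(d\eta)^q$ is closed, and
its class
$$
\GV(\FF)=[\eta\wedge(d\eta)^q]\in H^{2q+1}(P;\R)
$$
depends on neither $\nu$ nor $\eta$. This is the
\emph{Godbillon--Vey class}.

Let $\FF$ be the symplectic foliation of a regular Poisson structure
$\pi$ of corank $q$. In this case we write $\GV(\pi)$ for $\GV(\FF)$.
The product of $\nu$ and the leaf-wise Liouville form is a volume form,
with respect to which a Hamiltonian vector field $X_f$ has divergence
$\eta(X_f)$. Hence, up to a sign, $\pi^{\#}\eta$ represents the modular
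class $\modd(P)$. In particular, $\GV(\pi)=0$ when $P$ is unimodular.
On the other hand, by \cite{GG},
\begin{equation}
\label{eq:GG}
\int_\alpha\modd(P)=\log\det h(\alpha)
\end{equation}
for every cotangent loop $\alpha$. In the regular case, $h(\alpha)$
is the derivative of the usual holonomy along the leaf-wise loop under
$\alpha$. We refer to the numbers $\log\det h$ as the
\emph{modular periods}; they make sense for any foliation.

\subsection{Resilient leaves}

\begin{Definition}
\label{def:resilient}
A leaf $F$ is \emph{resilient} if there exist a transversal $T$,
distinct points $x,y\in F\cap T$, and a holonomy map $H$ of $T$ along a
loop in $F$ based at $x$, such that $H^n(y)$ is defined for all $n\geq 0$
and tends to $x$.
\end{Definition}

For $q=1$ this is the standard definition. For $q>1$ it imposes no
condition on the derivative of $H$, nor on the orbits of points other
than $y$.

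\begin{Example}
\label{exam:fuchsian}
Let $\Gamma_0\subset\SL(2,\R)$ be a cocompact torsion--free lattice,
acting on the circle of rays in $\R^2$. The attracting fixed point of a
hyperbolic element attracts other points of its own $\Gamma_0$-orbit.
Thus the suspension of this action has resilient leaves. The same is true
of the suspension of any action, in any dimension, which has this circle
as an invariant subset. In particular, one cannot get rid of resilient
leaves merely by adding transversal directions on which the group acts
trivially.
\end{Example}

\begin{Theorem}
\label{thm:duminy}
For every $q\geq 4$ there exists a closed connected manifold with a
regular Poisson structure $\pi$ of corank $q$ such that $\GV(\pi)\neq 0$
and no symplectic leaf is resilient.
\end{Theorem}

\subsection{Poisson structures with the same holonomy}
One could hope to replace resilience by a finer property of the holonomy
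which would detect the Godbillon--Vey class. To see that there is no such
property, we compare Poisson manifolds leaf by leaf.

\begin{Definition}
\label{def:same}
Let a manifold $Q$ be embedded into two regular Poisson manifolds, in each
case as a transversal meeting every leaf. The Poisson structures
\emph{have the same holonomy along $Q$} if, for every $x\in Q$, there
is a symplectomorphism between the two leaves through $x$ which fixes $x$
and identifies the holonomy representations of their fundamental groups
in the group of germs of diffeomorphisms of $(Q,x)$.
\end{Definition}

Note that the germs are required to be equal, not just conjugate.
By \eqref{eq:GG}, the two modular classes then have equal integrals over
corresponding loops.

\begin{Theorem}
\label{thm:same}
\begin{enumerate}
\item For every $q\geq 5$ there exist closed connected regular Poisson
manifolds $(P_0,\pi_0)$ and $(P_1,\pi_1)$ of corank $q$ which have the same
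holonomy along a closed transversal, while $\GV(\pi_0)=0$ and
$\GV(\pi_1)\neq 0$.
\item For every $q\geq 10$ there exist a closed connected oriented manifold
$P$, a closed form $\beta$ on $P$, and a smooth family $\pi_r$, $r\in\R$,
of regular Poisson structures of corank $q$ on $P$, all with the same
holonomy along a fixed closed transversal, such that $\GV(\pi_0)=0$ and
$$
\int_P\GV(\pi_r)\wedge\beta=r .
$$
\end{enumerate}
None of these Poisson structures has a resilient leaf.
\end{Theorem}

\begin{Remark}
Since the Godbillon--Vey class is an invariant of concordance, the
symplectic foliations in the second assertion are pairwise
non-concordant.
\end{Remark}

\section{The proof of Theorems \ref{thm:duminy} and \ref{thm:same}}
\label{sec:proof}

We begin with an outline. A classical source of non-zero Godbillon--Vey
classes, going back to Thurston and Heitsch (see \cite{He}), is the linear
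action of a surface group $\Gamma_0$ on $\R^2$ combined with the radial
flow, which commutes with it. When the plane is compactified,
the resilient leaves of Example \ref{exam:fuchsian} appear on the circle at
infinity.

To destroy them, we let $\Gamma_0$ act at the same time on another manifold
$W$, by isometries and with small stabilizers. This raises the codimension,
and by itself it kills the Godbillon--Vey class. We restore the class by
letting the time of the radial flow depend on the point of $W$. If $W$ is a
hypersurface in a Euclidean space $V$ and the times are linear functions on
$V$, then the loss is compensated exactly by the volume form of $V$. The
transformations added in this way commute with each other, and for this
reason they create no resilient leaves. Finally, to obtain a closed
manifold we need a finitely generated $\Gamma_0$-invariant group of linear
functions. It is supplied by arithmetic.

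\subsection{Constructions}
\label{subsec:constr}
Set $G=\SL(2,\R)$. Let $\Hyp=G/\SO(2)$ be the hyperbolic plane and
$\omega$ its area form.

\begin{Lemma}
\label{lemma:sphere}
The two-sphere $S$ admits a smooth action of $G$ and a smooth flow
$\phi^t$ commuting with it, with the following properties. There is an
invariant circle whose complement consists of two copies $D_+$ and $D_-$ of
$\R^2$, on each of which $G$ acts in the standard linear way. Furthermore,
$\phi^t(u)=e^tu$ on $D_+$ and $\phi^t(u)=u$ on $D_-$. Finally, $S$ has an
$\SO(2)$-invariant area form $\Omega$ such that
$$
|\Omega|=e^{\psi_\pm(\log|u|)}\,|du_1\wedge du_2|
\quad\hbox{\rm on}\quad D_\pm\setminus\{0\},
$$
where $\psi'_\pm(s)\to 0$ as $s\to-\infty$ and $\psi'_\pm(s)\to -2$ as
$s\to+\infty$.
\end{Lemma}

Let $q\geq 4$, and let $V$ be an oriented Euclidean space of dimension
$q-1$, with volume form $\vol_V$. Our Poisson manifolds are built from the
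following data:
\begin{itemize}
\item a closed connected symplectic manifold $B$, with universal cover
$\tB$ and group of deck transformations $\Gamma$;
\item a homomorphism $\rho\colon\Gamma\to G$ and an equivariant smooth map
$z\colon\tB\to\Hyp$;
\item an affine action $v\mapsto\tau(\gamma)v+\ell(\gamma)$ of $\Gamma$ on
$V$, with $\tau(\gamma)\in\SO(V)$, and an equivariant smooth map
$\xi\colon\tB\to V$;
\item a closed connected hypersurface $W\subset V$ which is invariant under
the linear maps $\tau(\gamma)$.
\end{itemize}
Set $Q=S\times W$ and
\begin{equation}
\label{eq:action}
\gamma(u,w)=
\bigl(\rho(\gamma)\,\phi^{\langle\ell(\gamma),\tau(\gamma)w\rangle}(u),\
\tau(\gamma)w\bigr).
\end{equation}
The function $t(y,w)=\langle\xi(y),w\rangle$ on $\tB\times W$ satisfies
\begin{equation}
\label{eq:t}
t(\gamma y,\tau(\gamma)w)-t(y,w)=\langle\ell(\gamma),\tau(\gamma)w\rangle .
\end{equation}
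Thus the exponent in \eqref{eq:action} is a cocycle, and \eqref{eq:action}
is an action of $\Gamma$ on $Q$. It preserves the orientation. Let
$$
P=\Gamma\backslash(\tB\times Q)
$$
be its suspension. This is a closed connected oriented manifold, fibered over
$B$ with fiber $Q$. The images of the slices $\tB\times\{x\}$ form a foliation
of codimension $q$ whose leaves cover $B$. Lifting the symplectic form of $B$
to the leaves, we obtain a regular Poisson structure $\pi$ on $P$.

A fiber $Q$ is a transversal meeting every leaf. The leaf through $x\in Q$ is
$\Gamma_x\backslash\tB$, where $\Gamma_x$ is the stabilizer of $x$, and its
holonomy is given by the germs at $x$ of the elements of $\Gamma_x$.

The closed form $z^*\omega\wedge\xi^*\vol_V$ is $\Gamma$-invariant. Denote
by $\Theta$ the form of degree $q+1$ which it induces on $B$.

\begin{Lemma}
\label{lemma:formula}
The forms $\nu$ and $\eta$ in \eqref{eq:eta} can be chosen so that the
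integral over the fibers of $P\to B$ is
$$
\int_Q\eta\wedge(d\eta)^q=c\,\Theta ,
$$
where $c\neq 0$ is a constant depending only on $W\subset V$. Moreover,
if $\Theta$ vanishes identically, so does $\eta\wedge(d\eta)^q$.
\end{Lemma}

In particular, $\GV(\pi)\neq 0$ whenever $\Theta$ is not exact. The next
lemma provides suitable data. We denote the Hamilton quaternions by $\Quat$.

\begin{Lemma}
\label{lemma:arith}
There is a cocompact torsion--free lattice $\Gamma_0\subset G$ and an
injective homomorphism of $\Gamma_0$ into the group of unit quaternions with
the following property. Let $V$ be either $\operatorname{Im}\Quat$, on which
the unit quaternions act by conjugation, or $\Quat\oplus\R^j$ with $j\geq 0$,
on which they act by left multiplication in the first summand. Then there
exist $B$, $\rho$, $z$, $\tau$, $\ell$, and $\xi$ as above such that
\begin{enumerate}
\item $\Gamma=\Gamma_0\ltimes\Lambda$, where $\Lambda$ is free abelian;
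\item $\rho$ and $\tau$ are trivial on $\Lambda$ and restrict on $\Gamma_0$
to the inclusion into $G$ and to the given action on $V$, respectively;
\item $\Theta$ is not exact.
\end{enumerate}
\end{Lemma}

The lemmas are proved in Section \ref{subsec:lemmas}. Let us first derive
the theorems.

\begin{proof}[Proof of Theorem \ref{thm:duminy}]
\emph{Step 1.} For $w\in W$, let $\Gamma_w$ be the group of all
$\gamma\in\Gamma$ with $\tau(\gamma)w=w$. We claim that \emph{if
$\rho(\Gamma_w)$ is abelian for every $w\in W$, then $P$ has no resilient
leaves.}

Assume the contrary. Transporting a germ of $T$ to the fiber $Q$ and
replacing $y$ by one of its iterates, we obtain distinct points $x=(u,w)$ and
$y=(u',w')$ of $Q$ and elements $\gamma,\delta\in\Gamma$ such that
$$
\gamma x=x,\qquad y=\delta x,\qquad \gamma^ny\to x .
$$
Since $\tau(\gamma)$ is an isometry fixing $w$, the distance from
$\tau(\gamma)^nw'$ to $w$ does not depend on $n$. Therefore $w'=w$, and both
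$\gamma$ and $\delta$ belong to $\Gamma_w$. By \eqref{eq:action}, they act on
$S\times\{w\}$ as $\rho(\gamma)$ and $\rho(\delta)$ composed with maps of the
flow $\phi$. All these maps commute. Hence
$$
\gamma y=\gamma\delta x=\delta\gamma x=y ,
$$
which is incompatible with $\gamma^ny\to x\neq y$.

\emph{Step 2.} Take the data of Lemma \ref{lemma:arith}, with $V$ and $W$
chosen as follows.

For $q=4$, let $V=\operatorname{Im}\Quat$ and let $W$ be the unit sphere.
The stabilizer of a point of $W$ in the group of unit quaternions is a circle.
Since $\Gamma_0$ embeds into the unit quaternions, its stabilizers, which
are the groups $\rho(\Gamma_w)$, are abelian.

For $q\geq 5$, let $V=\Quat\oplus\R^{q-5}$. If $q=5$, let $W$ be the unit
sphere $S^3\subset\Quat$. If $q>5$, let $W$ be the set of points at distance
$1/2$ from $S^3\times\{0\}$, which is diffeomorphic to $S^3\times S^{q-5}$.
In both cases the unit quaternions act freely on $W$. Thus
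\begin{equation}
\label{eq:stab}
\Gamma_w=\Lambda\quad\hbox{\rm for all}\quad w\in W ,
\end{equation}
and $\rho(\Gamma_w)$ is trivial.

By Step 1, there are no resilient leaves. By Lemmas \ref{lemma:formula} and
\ref{lemma:arith}, $\GV(\pi)\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:same}]
To prove the first assertion, let $(P_1,\pi_1)$ be the manifold just
constructed. Let $(P_0,\pi_0)$ be obtained from the same data, except that
$\rho$ is replaced by the trivial homomorphism and $z$ by a constant map.
Then $\Theta=0$, and so $\GV(\pi_0)=0$. By \eqref{eq:stab}, for both actions
the stabilizer of any point of $Q$ is contained in $\Lambda$. The two actions
agree on $\Lambda$. Hence the stabilizers are the same and act by the same
germs, i.~e., $\pi_0$ and $\pi_1$ have the same holonomy along $Q$.

Let us turn to the second assertion. Apply Lemma \ref{lemma:arith} to
$V_1=\Quat\oplus\R^{q-10}$ and to $V_2=\Quat$, and mark the resulting data
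by the indices $1$ and $2$. Pick a closed non-exact one-form $\theta$ on the
closed hyperbolic surface $\Gamma_0\backslash\Hyp$, and let $f$ be a primitive
of $z_2^*\theta$ on $\tB_2$. Set
$$
B=B_1\times B_2,\qquad V=V_1\oplus V_2\oplus\R,\qquad
z=z_1,\qquad \xi^r=(\xi_1,\xi_2,rf) .
$$
Note that $\dim V=q-1$. The map $z$ is equivariant for $\rho=\rho_1$. The
map $\xi^r$ is equivariant for the affine action which is the given one on
$V_1\oplus V_2$ and translates the last summand by $r$ times the periods of
$\theta$. The linear part $\tau$ of this action does not depend on $r$. Let
$W$ be the set of points of $V$ at distance $1/2$ from
$S^3\times S^3\subset\Quat\oplus\Quat$. This is a closed connected invariant
hypersurface, on which $S^3\times S^3$ acts freely. We obtain a Poisson
manifold $(P_r,\pi_r)$ for every $r$.

Now $\Gamma_w=\Lambda_1\times\Lambda_2$ for all $w\in W$. The function $f$ is
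invariant under this subgroup, because $z_2$ is. Hence the action of
$\Lambda_1\times\Lambda_2$ on $Q$ is independent of $r$. As above, it follows
that all $\pi_r$ have the same holonomy along $Q$.

To place these structures on one manifold, let $w_0$ be the last coordinate
of $w\in V$. By \eqref{eq:t}, the diffeomorphism
$$
(y,u,w)\mapsto\bigl(y,\phi^{-rf(y)w_0}(u),w\bigr)
$$
of $\tB\times Q$ takes the action with parameter $r$ to the action with
parameter $0$. It identifies $P_r$ with $P=P_0$, as oriented bundles over
$B$, smoothly in $r$. Normalizing $f$ to vanish at the base point, we make it
the identity on the transversal $Q$.

Finally, the form $\Theta$ associated with $\xi^r$ is
$$
r\,(z_1^*\omega\wedge\xi_1^*\vol_{V_1})\wedge
(\xi_2^*\vol_{V_2}\wedge z_2^*\theta) .
$$
The first bracket is not exact on $B_1$, by Lemma \ref{lemma:arith}. There is
a closed one-form $\theta'$ such that $\theta\wedge\theta'$ is cohomologous
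to $\omega$ on $\Gamma_0\backslash\Hyp$. Multiplying by $z_2^*\theta'$ and
using the same lemma, we see that the second bracket is not exact on $B_2$. By
the K\"unneth formula, the product of the two brackets is not exact. By Lemma
\ref{lemma:formula} and Poincar\'e duality, there is a closed form on $B$ whose
pull-back $\beta$ has the required property. The same lemma gives
$\GV(\pi_0)=0$.

In all these examples $\rho(\Gamma_w)$ is trivial, so there are no resilient
leaves by Step 1 of the previous proof.
\end{proof}

\subsection{Proofs of the lemmas}
\label{subsec:lemmas}

\begin{proof}[Proof of Lemma \ref{lemma:sphere}]
On $D_\pm\setminus\{0\}$, write $u=e^s(\cos\vartheta,\sin\vartheta)$. Let $S$
be obtained by gluing $D_+$ and $D_-$ to the annulus $(-1,1)\times S^1$, with
coordinates $(x,\vartheta)$, by means of
$$
s=e^{1/|x|} ,
$$
where $x>0$ on $D_+$ and $x<0$ on $D_-$. On either disc, an element $(g,t)$ of
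$G\times\R$ acts as $(s,\vartheta)\mapsto(s+k,g\vartheta)$, where $k$ is a
smooth function of $(g,t,\vartheta)$ and $g\vartheta$ denotes the action on
rays. The action on $\vartheta$ is the same on both sides of the circle $x=0$.
In the coordinate $x$, the translation $s\mapsto s+k$ becomes
$$
x\mapsto\frac{x}{1+|x|\log\bigl(1+ke^{-1/|x|}\bigr)} .
$$
The difference between this expression and $x$ tends to zero with all its
derivatives in $x$ and $k$ as $x\to 0$, locally uniformly in $k$. Hence the
action of $G\times\R$ extends smoothly across the circle.

Choose an $\SO(2)$-invariant area form $\Omega$ equal to
$dx\wedge d\vartheta$ near $x=0$. Since
$du_1\wedge du_2=e^{2s}ds\wedge d\vartheta$ and $|x|=1/\log s$, for large $s$
we have
$$
\psi_\pm(s)=-2s-\log s-2\log\log s .
$$
Thus $\psi_\pm'\to-2$ as $s\to+\infty$. At the other end, $\psi'_\pm$ is the
derivative of a smooth function on $D_\pm$ along the radial vector field
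$u_1\partial_{u_1}+u_2\partial_{u_2}$, and so it tends to zero at the origin.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:formula}]
\emph{Step 1.} Let us choose $\nu$ and $\eta$. For $y\in\tB$, write
$z(y)=g\SO(2)$. For $w\in W$, equip $S\times\{w\}$ with the area form
$$
\bigl(g\,\phi^{t(y,w)}\bigr)_*\Omega ,
$$
which does not depend on the choice of $g$. Together with the Riemannian volume
of $W$, these area forms define a volume form on $Q$ depending on $y$. Write it
as $e^{\Psi(y,\cdot)}\vol_Q$, where $\vol_Q$ is a fixed volume form on $Q$. On
$\tB\times Q$, set
$$
\nu=e^{\Psi}\vol_Q\quad\hbox{\rm and}\quad\eta=d_B\Psi ,
$$
where $d_B$ is the differential along $\tB$. These forms satisfy
\eqref{eq:eta}. The action \eqref{eq:action} covers an isometric action on $W$,
so \eqref{eq:t} and the equivariance of $z$ imply that $\nu$ is
$\Gamma$-invariant. Therefore each $\gamma\in\Gamma$ changes $\Psi$ by a
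function on $Q$, and $\eta$ is invariant as well. Thus both forms descend to
$P$.

\emph{Step 2.} We compute $\eta\wedge(d\eta)^q$ on the dense open set where
$u\in D_\pm\setminus\{0\}$. Put $\eps=1$ on $D_+$ and $\eps=0$ on $D_-$. The
map $g\phi^t$ is linear with determinant $e^{2\eps t}$. Hence, up to a function
on $Q$,
$$
\Psi=\psi_\pm(s)-2\eps t,
\quad\hbox{\rm where now}\quad s=\log|g^{-1}u|-\eps t .
$$
Set
$$
p=\psi'_\pm(s),\qquad \eta_0=d_B\log|g^{-1}u|,\qquad
b=d_Bt=\langle d\xi,w\rangle .
$$
Then
$$
\eta=p\,(\eta_0-\eps b)-2\eps b
\quad\hbox{\rm and}\quad
d\eta=dp\wedge(\eta_0-\eps b)+R ,
$$
with
$$
R=p\,d\eta_0-\eps(p+2)\,db .
$$

The form $\eta_0$ depends on $u$ only through its argument $\vartheta$. It is
the pull-back under $z\times\id$ of a $G$-invariant form on the
three-manifold $\Hyp\times S^1$. Thus $(d\eta_0)^2=0$. Next, $(db)^{q-1}=0$,
because every term of $db$ contains a differential along $W$ and $\dim W=q-2$.
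It follows that $R^q=0$ and
$$
R^{q-1}=(q-1)\,p\,\bigl(-\eps(p+2)\bigr)^{q-2}\,d\eta_0\wedge(db)^{q-2} .
$$
Consequently,
$$
\eta\wedge(d\eta)^q
=q\,\eta\wedge dp\wedge(\eta_0-\eps b)\wedge R^{q-1}
=-2\eps q\;b\wedge dp\wedge\eta_0\wedge R^{q-1} .
$$
This vanishes on $D_-$. On $D_+$, with a sign depending only on $q$,
\begin{equation}
\label{eq:form}
\eta\wedge(d\eta)^q=\pm\,2q(q-1)\,p\,(p+2)^{q-2}\,dp\wedge
(\eta_0\wedge d\eta_0)\wedge\bigl(b\wedge(db)^{q-2}\bigr).
\end{equation}

\emph{Step 3.} Use $(s,\vartheta,w)$ as coordinates along the fibers
$(D_+\setminus\{0\})\times W$. Each of the three factors in \eqref{eq:form}
involves only one of $s$, $\vartheta$, and $w$, so they can be integrated
separately.

By Lemma \ref{lemma:sphere}, $p$ goes from $0$ to $-2$ as $s$ runs over $\R$.
The first factor gives
$$
2q(q-1)\int_0^{-2}p\,(p+2)^{q-2}\,dp=2^{q+1} .
$$

The second factor is the form of Roussarie's example, \cite{GV}. To evaluate
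it, introduce coordinates $(a_1,a_2)$ on $\Hyp$ by
$g=\exp\left(\begin{smallmatrix}a_1&a_2\\a_2&-a_1\end{smallmatrix}\right)$.
Over the origin,
$$
\eta_0=-\cos 2\vartheta\,da_1-\sin 2\vartheta\,da_2 .
$$
Since $\eta_0$ is closed along $\Hyp$, we have
$d\eta_0=d\vartheta\wedge\partial_\vartheta\eta_0$. Therefore
$\eta_0\wedge d\eta_0=-2\,da_1\wedge da_2\wedge d\vartheta$ over the origin.
By $G$-invariance, the integral of the second factor over $S^1$ is a universal
non-zero multiple of $z^*\omega$.

For the third factor, expansion in an orthonormal basis of $V$ gives
$$
b\wedge(db)^{q-2}=\pm(q-2)!\;\xi^*\vol_V\wedge\,(\iota_w\vol_V)|_W ,
$$
where $\iota_w$ is the contraction with the position vector. By Stokes'
theorem, the integral of $\iota_w\vol_V$ over $W$ is $q-1$ times the volume
enclosed by $W$, which is non-zero.

Multiplying the three integrals, we obtain the formula of the lemma. The last
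two computations also show that the right hand side of \eqref{eq:form} is
divisible by $\Theta$. Hence, if $\Theta=0$, the form $\eta\wedge(d\eta)^q$
vanishes on a dense set and thus everywhere.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:arith}]
The manifold $B$ will be a torus bundle over an arithmetic surface, of the
kind familiar from Kuga's fiber varieties.

Let $\Alg$ be the quaternion algebra over $\Q(\sqrt2)$ with generators
$\mathbf i$, $\mathbf j$ and relations
$$
\mathbf i^2=\sqrt2,\qquad \mathbf j^2=-1,\qquad \mathbf{ij}=-\mathbf{ji} .
$$
The two real embeddings of $\Q(\sqrt2)$ give an isomorphism
$$
\Alg\otimes_\Q\R=M_2(\R)\oplus\Quat .
$$
Since $\Alg$ is simple, it injects into each summand. In particular, $\Alg$
is a division algebra. The span $\OO$ of $1,\mathbf i,\mathbf j,\mathbf{ij}$
over $\Z[\sqrt2]$ is an order in $\Alg$ and a lattice in $\Alg\otimes_\Q\R$.

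We use the following classical theorem; see \cite[Chapter IV, \S 1]{Vi}. If a
quaternion division algebra over a totally real number field splits at exactly
one real place, then the elements of norm one of an order form a discrete
cocompact subgroup of $\SL(2,\R)$. By Selberg's lemma, this group has a
torsion--free subgroup of finite index. Let $\Gamma_0$ be such a subgroup for
$\OO$. The projection to $\Quat$ embeds $\Gamma_0$ into the unit quaternions.

If $V=\operatorname{Im}\Quat$, let $\Lambda_0$ be the group of elements of
trace zero in $\OO$, on which $\Gamma_0$ acts by conjugation. If
$V=\Quat\oplus\R^j$, let $\Lambda_0=\OO\oplus\Z^j$, with $\Gamma_0$ acting by
left multiplication on $\OO$. In either case, $V$ is a $\Gamma_0$-invariant
direct summand of $\Lambda_0\otimes\R$. Set
$$
\Lambda=\Lambda_0\oplus\operatorname{Hom}(\Lambda_0,\Z)
\quad\hbox{\rm and}\quad E=\Lambda\otimes\R .
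$$
The space $E$ has a canonical $\Gamma_0$-invariant symplectic form and an
invariant decomposition $E=V\oplus V'$.

The group $\Gamma=\Gamma_0\ltimes\Lambda$ acts on $\tB=\Hyp\times E$, with
$\Lambda$ acting by translations of $E$. The action is free, proper, and
cocompact, and it preserves the product symplectic form. Let $B$ be the
quotient, and let $z$ and $\xi$ be the projections of $\tB$ to $\Hyp$ and $V$.
They are equivariant for actions satisfying (1) and (2).

Since $\Gamma_0$ preserves volume on $E$ and on $V$, it also preserves a
constant volume form $\vol_{V'}$ on $V'$. This form descends to a closed form
on $B$, and $\Theta\wedge\vol_{V'}$ is a volume form on $B$. Hence $\Theta$
is not exact.
\end{proof}

The proof of Theorems \ref{thm:duminy} and \ref{thm:same} is now complete.

\begin{Remark}
\label{rmk:linear}
For $q\geq 5$, the holonomy of our examples is easy to describe. It comes from
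the maps $(u,w)\mapsto(\phi^{\langle v,w\rangle}(u),w)$ with $v\in V$, so all
holonomy groups are abelian. If $\phi^t$ fixes a point $u$ other than the
origin of $D_+$, then its derivative at $u$ is the identity. Thus the linear
holonomy is unipotent, and the modular periods vanish, away from the closed
saturated submanifold of codimension two given by $u=0\in D_+$. On this
submanifold the modular periods are $\pm 2\langle v,w\rangle$, and they are not
all zero.
\end{Remark}

\section{Contracting Holonomy and Rigidity}
\label{sec:rigid}
Call a leaf-wise loop \emph{contracting} if all eigenvalues of its linear
holonomy have modulus less than one. The examples above have no such loops,
because the holonomy is isometric along $W$. In this section we show that
for a \emph{minimal} foliation, i.~e., one with all leaves dense, a single
contracting loop gives the modular periods much more control.

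A \emph{topological conjugacy} between foliations is a homeomorphism of the
underlying manifolds taking leaves to leaves. It induces homeomorphisms
between small transversals, and these conjugate the holonomy maps. The
conjugacy is \emph{transversally smooth} if the induced homeomorphisms are
$C^\infty$ diffeomorphisms.

\begin{Theorem}
\label{thm:rigid}
Let $\FF$ be a minimal foliation of any codimension with $\GV(\FF)\neq 0$,
and let $\varphi$ be a topological conjugacy from $\FF$ to a foliation $\FF'$.
Assume that $\varphi$ takes some contracting loop to a contracting loop. Then
$\varphi$ is transversally smooth if and only if it preserves the modular
periods of all leaf-wise loops.
\end{Theorem}

The proof uses the method of matching functions, introduced by Gogolev and
Rodriguez Hertz for expanding maps, \cite{GRH}. Their results require an
assumption that the map be far from algebraic. The point here is that the
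Godbillon--Vey class supplies enough matching functions. For the smoothness of
$C^1$ conjugacies in codimension one, see \cite{GT}.

On a closed manifold, a codimension--one foliation with $\GV(\FF)\neq 0$ has a
contracting loop, by the theorem of \cite{HL} quoted in the introduction.
Moreover, in codimension one a loop is contracting exactly when its modular
period is negative. This gives

\begin{Corollary}
Let $\FF$ be a minimal codimension--one foliation of a closed manifold with
$\GV(\FF)\neq 0$. Then every topological conjugacy from $\FF$ to another
foliation which preserves the modular periods is transversally smooth.
\end{Corollary}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
The condition is clearly necessary. Assume that $\varphi$ preserves the modular
periods. Let $H$ and $H'$ be the holonomy maps along the two contracting loops,
on transversals with coordinates centered at the base points. We keep the
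notation $\varphi$ for the induced homeomorphism of the transversals, so that
$\varphi(0)=0$ and $H'=\varphi H\varphi^{-1}$. By the assumption, $dH(0)$ and
$dH'(0)$ have the same determinant $\lambda$.

\emph{Step 1.} We first find a smooth volume form $\mu$ near $0$ with
$H^*\mu=\lambda\mu$. Choose a Euclidean norm and a small ball $U$ around $0$ on
whose closure $\|dH\|\leq\kappa<1$. Then the derivatives of $H^n$ of any
fixed order $j$ are $O(\kappa^n)$ on $U$. This is clear for $j\leq 1$. For
$j>1$ it follows by induction, since the chain rule gives
$$
\|d^jH^{n+1}\|\leq\kappa\,\|d^jH^n\|+O(\kappa^{2n}) .
$$
Hence the series
$$
\chi=\sum_{n\geq 0}\bigl((\log\det dH)\circ H^n-\log\lambda\bigr)
$$
converges in $C^\infty(U)$, and we can take for $\mu$ the coordinate volume form
multiplied by $e^\chi$. In the same way we get $\mu'$ with
$H'^*\mu'=\lambda\mu'$. Shrinking $U$, we may assume that $\mu'$ is defined on
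$\varphi(U)$.

\emph{Step 2.} Let $\GG$ be the pseudogroup of holonomy maps of $\FF$ between
open subsets of $U$. For $g\in\GG$, the map $g'=\varphi g\varphi^{-1}$ is a
holonomy map of $\FF'$, and so it is smooth. Set
$$
J_g=\log\frac{g^*\mu}{\mu}\quad\hbox{\rm and}\quad
J'_g=\log\frac{g'^*\mu'}{\mu'} .
$$
We claim that
\begin{equation}
\label{eq:match}
J_g=J'_g\circ\varphi\quad\hbox{\rm for all}\quad g\in\GG .
\end{equation}

Suppose first that $g$ is defined near $0$. For large $n$, the map $H^ng$ takes
a small closed ball around $0$ into itself. Thus it has a fixed point
$x_n\in H^n(U)$, and $x_n\to 0$. This fixed point corresponds to a leaf-wise
loop. The equality of the modular periods of this loop and of its image reads
$$
n\log\lambda+J_g(x_n)=n\log\lambda+J'_g(\varphi(x_n)) .
$$
Letting $n\to\infty$, we obtain \eqref{eq:match} at the point $0$.

Next, let $x=g_1(0)$, with $g_1\in\GG$, lie in the domain of $g$. Then
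$J_g(x)=J_{gg_1}(0)-J_{g_1}(0)$, and similarly for $J'$. So \eqref{eq:match}
holds at $x$. Such points are dense in $U$ by minimality, and the claim follows.

\emph{Step 3.} Let $q$ be the codimension of $\FF$. We show that \emph{some $q$
of the functions $J_g$ have linearly independent differentials at some point
of $U$.}

Every leaf meets $U$. Hence there is a locally finite open cover $\{O_i\}$ of
the foliated manifold and submersions $f_i\colon O_i\to U$, obtained by sliding
along the leaves, such that locally on the overlaps $f_j=g_{ji}f_i$ with
$g_{ji}\in\GG$. The functions $a_{ji}=J_{g_{ji}}\circ f_i$ satisfy
$f_j^*\mu=e^{a_{ji}}f_i^*\mu$, and so they form a cocycle. Let $\{\chi_j\}$ be a
partition of unity subordinate to the cover. The expressions
$$
\nu=\exp\Bigl(\sum_j\chi_ja_{ji}\Bigr)f_i^*\mu
\quad\hbox{\rm and}\quad
\eta=\sum_ja_{ji}\,d\chi_j
$$
on $O_i$ define global forms. They satisfy \eqref{eq:eta}, because
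$da_{ji}\wedge f_i^*\mu=0$. Furthermore,
$$
d\eta=\sum_jda_{ji}\wedge d\chi_j .
$$
Since $\GV(\FF)\neq 0$, the form $(d\eta)^q$ is non-zero at some point. At this
point, $q$ of the covectors $da_{ji}=f_i^*dJ_{g_{ji}}$ must be linearly
independent, as required.

\emph{Step 4.} By Step 3, there are $g_1,\ldots,g_q\in\GG$ such that
$J=(J_{g_1},\ldots,J_{g_q})$ is a diffeomorphism of a non-empty open set
$U_0\subset U$ onto an open subset of $\R^q$. Let
$J'=(J'_{g_1},\ldots,J'_{g_q})$. By \eqref{eq:match},
$$
\varphi^{-1}=J^{-1}\circ J'\quad\hbox{\rm on}\quad\varphi(U_0) .
$$
Thus $\varphi^{-1}$ is smooth on $\varphi(U_0)$. Its image is open, so by Sard's
theorem it has a regular point. Near this point it is a diffeomorphism.

The set of points near which the conjugacy is transversally smooth is therefore
non-empty. This set is open, and it is saturated because the holonomy maps of
both foliations are smooth. By minimality, it is the entire manifold.
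\end{proof}

\end{document}
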